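\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Global Linearization of Delay Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Linear models fitted to nonlinear data are justified by the existence of coordinates in which the dynamics are linear. For delay differential equations, such coordinates have been available only on finite-dimensional invariant sets, because the solution operator has no bounded inverse. Here we construct them on the full, infinite-dimensional phase space. Near a stable equilibrium, an analytic delay equation is topologically conjugate to its linearization whenever the coefficient matrix of the largest delay is nonsingular. The conjugacy is analytic under generic nonresonance conditions, one of which has no counterpart for ODEs. Each of these conditions is also necessary if the conclusion is to hold for all nonlinear terms. The linearizing map extends to the entire basin of attraction, where it identifies two initial conditions only if their solutions merge in finite time. In particular, Wright's equation is globally linearizable throughout its range of linear stability.

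\section{Introduction}

Dynamic mode decomposition (DMD) and its variants fit linear systems to observed trajectories \cite{schmid}. Haller and Kasz\'as \cite{HK} traced the success of such fits to the classical linearization theorems, and refined DMD into a higher-order method, data-driven linearization (DDL). Their arguments need a linearizing change of coordinates near a stable fixed point. In infinite dimensions, they obtain one only when the linearized solution operator is invertible, and they name delay equations as a class for which this fails. We construct the missing change of coordinates for that class.

We consider an autonomous delay equation with its largest delay scaled to one,
\begin{equation}\label{dde}
\dot x(t)=G(x_t),\qquad x_t(\theta)=x(t+\theta),\quad \theta\in[-1,0],\qquad G(0)=0 .
\end{equation}
Its phase space is $X=C([-1,0],\R^n)$ with the supremum norm, and its semiflow is $S^t\colon x_0\mapsto x_t$. We write $\cB$ for the basin of attraction of the origin. The most common examples have finitely many delays,
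\begin{equation}\label{discrete}
\dot x(t)=g\big(u(t),x(t-1)\big),\qquad u(t)=\big(x(t+\theta_1),\dots,x(t+\theta_p)\big),\quad \theta_i\in(-1,0],
\end{equation}
but distributed delays are also allowed.

We split $G=L+f$ into its linear part $L=DG(0)$ and a remainder $f$. By the Riesz representation theorem,
\begin{equation}\label{L}
L\phi=B\phi(-1)+\int_{(0,1]}d\eta(s)\,\phi(s-1)
\end{equation}
for a unique matrix $B$ and a unique finite matrix-valued measure $\eta$. Thus $B$ is the coefficient of the largest delay. The linear equation $\dot y(t)=Ly_t$ generates a semigroup $T^t$ on $X$, with generator $A$. The spectrum $\Lambda$ of $A$ consists of the roots of $\det\Delta(\lambda)=0$, where
\begin{equation}\label{char}
\Delta(\lambda)=\lambda e^{\lambda}I-B-\int_{(0,1]}e^{\lambda s}\,d\eta(s)
\end{equation}
is $e^\lambda$ times the usual characteristic matrix.

To linearize \eqref{dde} is to find a map $h$, invertible near the origin, such that
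\begin{equation}\label{conj}
h\circ S^t=T^t\circ h,\qquad t\ge0 .
\end{equation}
This is difficult for two reasons. First, the image of $S^j$ consists of $C^j$ functions that satisfy $j$ nonlinear boundary conditions. The map $h$ must carry each of these thin sets to its linear counterpart, for all $j$ at once. Second, $\re\lambda$ is unbounded below on $\Lambda$, so no spectral quotient limits the order of the resonances.

\section{Prior linearization results}

For ODEs with a stable hyperbolic fixed point, the theory is classical. A topological linearization always exists, a $C^1$ linearization exists for $C^2$ systems \cite{hartman}, and nonresonance gives the analytic and smooth linearizations of Poincar\'e and Sternberg \cite{Ssternberg}. These maps extend to the whole basin of attraction \cite{lan,KR}. Kogelbauer and de la Llave \cite{KL} have recently studied the regularity that survives at resonances. The extensions to Banach spaces in \cite{pugh,newhouse}, the second of which is used in \cite{HK}, concern invertible maps. They do not apply to \eqref{dde}, because $T^1$ is compact.

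For noninvertible systems, conjugacies on a full neighborhood are known for certain parabolic PDEs. Examples are scalar reaction--diffusion equations \cite{lu}, the Cahn--Hilliard equation \cite{BL} and, very recently, the Navier--Stokes equation on a torus \cite{LLS}. These results are local and topological. The analytic normalization of Foias and Saut is global, but it takes values in a larger space with a weaker topology (see \cite{FHS}).

For delay equations, the available results are partial. N.~Sternberg \cite{Nsternberg} obtained a conjugacy on the attractor, where the semiflow is a flow. Partial linearizations were given by Aulbach and Garay \cite{AG} and by Farkas \cite{farkas}. Normal forms and parametrizations have been computed on finite-dimensional center, unstable and spectral submanifolds \cite{FM,GM,szaksz}. We know of no earlier linearization theorem for delay equations that covers a full neighborhood in $X$, even for scalar equations.

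Our construction uses several known ideas. We solve for $h^{-1}$ as in the parametrization method \cite{CFL,GM}, and split it into a polynomial and a flat remainder as in \cite{Ssternberg}. At resonances we admit secular terms, which are related to the logarithms in \cite{KL}. We extend $h$ along trajectories as in \cite{lan}. The condition $\det B\ne0$ is Hale's condition for backward continuation \cite[Ch.~2]{HVL}. The new ingredients are an invariance equation that contains only bounded operators, and the computation of the spectra of these operators.

\section{Linearization on the full phase space}

The main idea is to look for a function $k\colon X\to\R^n$ that turns each small linear solution into a nonlinear one, through the formula
\begin{equation}\label{ansatz}
x(t)=k\big(T^{t+1}\phi\big),\qquad t\ge-1 .
\end{equation}
The choice $k(\phi)=\phi(-1)$ returns the linear solution itself. The initial history of \eqref{ansatz} is $H(\phi)(\theta)=k(T^{1+\theta}\phi)$, and $H$ will be the local inverse of $h$.

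Linear solutions gain one derivative in unit time, so the operator $K=AT^1$ is bounded. Substituting \eqref{ansatz} into \eqref{dde} gives
\begin{equation}\label{inv}
Dk(T^1\phi)K\phi-Bk(\phi)-\int_{(0,1]}d\eta(s)\,k(T^s\phi)=f\big(H(\phi)\big).
\end{equation}
The unbounded generator $A$ no longer appears. Every term on the left except $-Bk(\phi)$ evaluates $k$ at a point that has moved closer to the origin. On polynomials of high degree, the left-hand side is therefore a small perturbation of $-B$, and only finitely many degrees need further study.

\subsection{Topological linearization}

\begin{thm}\label{top}
\textbf{[Linearization of delay equations with stable equilibria]} Assume that
\begin{itemize}
\item[(A1)] $G$ is real analytic on an open subset of $X$ that contains the origin.
\item[(A2)] $\re\lambda<0$ for all $\lambda\in\Lambda$.
\item[(A3)] $\det B\neq0$.
\end{itemize}
Then for any $\nu\in(0,1)$ there is a continuous map $h\colon\cB\to X$ with the following properties.
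\begin{itemize}
\item[(i)] The relation \eqref{conj} holds on all of $\cB$.
\item[(ii)] $h$ is a homeomorphism between two neighborhoods of the origin in $X$, and $h(\psi)=\psi+O(\|\psi\|^{1+\nu})$.
\item[(iii)] $h(\psi)=h(\psi')$ if and only if $S^t\psi=S^t\psi'$ for some $t\ge0$.
\item[(iv)] Suppose that the equation has the form \eqref{discrete}, with $g$ analytic on the whole space. If each map $w\mapsto g(u,w)$ is injective with nonsingular Jacobian, then $h$ is a homeomorphism of $\cB$ onto an open subset of $X$. If these maps are also surjective, then $h(\cB)=X$.
\end{itemize}
\end{thm}

\begin{proof}[Outline of the proof]
We let $k$ depend on an auxiliary time $\tau$, which makes \eqref{inv} solvable at resonances. The dependence on $\tau$ enters only through terms that contain a slow mode. We then replace $\tau$ by the time elapsed since the slow modes crossed a small sphere, which gives a local conjugacy. This conjugacy preserves the smoothness of orbits in time. Since $T^j$ is an isomorphism onto the domain of $A^j$, it can be pulled back to the whole basin. The complete proof is in Appendices \ref{appA} and \ref{appB}.
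\end{proof}

\begin{rem}
Statement (iii) cannot be improved. Under (A3) the operators $T^t$ are injective, so any map satisfying \eqref{conj} must identify solutions that merge.
\end{rem}

\subsection{Analytic linearization}

\begin{thm}\label{an}
\textbf{[Analytic linearization of delay equations]} Assume (A1)--(A3). Assume further that for all $m\ge2$ and all $\lambda_1,\dots,\lambda_m\in\Lambda$, repetitions allowed,
\begin{itemize}
\item[(B1)] $\lambda_1+\dots+\lambda_m\notin\Lambda$.
\item[(B2)] $b\,e^{\lambda_1+\dots+\lambda_{m-1}}\ne b'$ for all eigenvalues $b,b'$ of $B$.
\end{itemize}
Then there is exactly one analytic map $h\colon\cB\to X$ that satisfies \eqref{conj}, $h(0)=0$ and $Dh(0)=I$. It has properties (ii)--(iv) of Theorem \ref{top}, and the inverse maps in (ii) and (iv) are analytic.
\end{thm}

\begin{proof}[Outline of the proof]
On $m$-linear forms, the left-hand side of \eqref{inv} is a matrix with entries in a commutative Banach algebra. Its Gelfand transform takes only the values
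\begin{equation}\label{values}
\Delta(\lambda_1+\dots+\lambda_m),\qquad b\,e^{\lambda_1+\dots+\lambda_{m-1}}I-B,\qquad -B ,
\end{equation}
which are nonsingular by (B1), (B2) and (A3). The auxiliary time is then not needed. The complete proof is in Appendices \ref{appA} and \ref{appB}.
\end{proof}

Condition (B1) is Poincar\'e's. Condition (B2) excludes what we call a \emph{resonance at infinity}: a relation between two infinite chains of roots that is approached as the frequency grows. It holds automatically when the eigenvalues of $B$ have equal moduli, and hence for all scalar equations. In general, only finitely many sums of roots are large enough in real part to violate it.

\begin{rem}
There are no small divisors. Under (A2), (A3) and (B2), the matrices $\Delta(\lambda_1+\dots+\lambda_m)$ have uniformly bounded inverses outside a finite set of tuples. Indeed, by \eqref{char} the numbers $\lambda e^\lambda$ are bounded on $\Lambda$, and they approach the spectrum of $B$ as $|\lambda|\to\infty$. Any sequence of distinct tuples therefore has a subsequence along which $\Delta(\lambda_1+\dots+\lambda_m)$ converges to a matrix of the second or third type in \eqref{values}.
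\end{rem}

\begin{rem}
Conditions (B1)--(B2) are generic. The linear part $L_c\phi=-c\phi(0)+L(e^{c\,\cdot}\phi)$ has the roots $\lambda-c$ and the matrix $e^{-c}B$. It satisfies both conditions for all but countably many $c>0$.
\end{rem}

\subsection{Necessity of the assumptions}

By a local conjugacy we mean a homeomorphism $H$ between neighborhoods of the origin such that $H(0)=0$ and $S^tH(\phi)=H(T^t\phi)$ for all small $\phi$ and all $t\ge0$.

\begin{thm}\label{nec}
\textbf{[Necessity of (A3), (B1) and (B2)]} Let $L$ satisfy (A2).
\begin{itemize}
\item[(i)] If $\det B=0$, then there is a quadratic $f$ for which \eqref{dde} has no local conjugacy.
\item[(ii)] If $\det B\neq0$ and (B1) or (B2) fails for some $m$, then there is a homogeneous polynomial $f$ of degree $m$ for which no local conjugacy is a $C^m$ diffeomorphism.
\end{itemize}
In both cases, $f$ can be chosen to depend on $x(t-1)$ only.
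\end{thm}

We prove Theorem \ref{nec} in Appendix \ref{appC}. Together, Theorems \ref{top}--\ref{nec} determine exactly which stable linear parts allow all analytic nonlinearities to be removed. The answer is (A3) in the topological category, and (A3) with (B1)--(B2) in the analytic category.

\section{Data-driven linearization of delay equations}

Let $\beta>0$ be such that no root lies on the line $\re\lambda=-\beta$. Then $X=E\oplus F$, where the slow spectral subspace $E$ belongs to the finitely many roots to the right of this line and $F$ is its invariant complement. We write $P$ and $Q=I-P$ for the projections onto $E$ and $F$. The next result carries the DDL principle of \cite[Theorem 4]{HK} over to delay equations.

\begin{thm}\label{ddl}
\textbf{[DDL principle for delay equations]} Under the assumptions of Theorem \ref{an}, let $H=h^{-1}$ on a small, forward invariant neighborhood $\cN$ of the origin. Let $d=\dim E$, and let $Y$ be an analytic $\R^d$-valued observable such that $Y(0)=0$ and $C=DY(0)|_E$ is invertible. Then:
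\begin{itemize}
\item[(i)] $\mathcal W(E)=H(E\cap\cN)$ is an analytic invariant manifold tangent to $E$. The near-identity analytic map $\kappa=Y\circ H\circ C^{-1}$ takes small solutions of $\dot\gamma=CAC^{-1}\gamma$ to the observed trajectories on $\mathcal W(E)$.
\item[(ii)] The map $\gamma_0=CPh$ is analytic on all of $\cB$, and for every $\psi\in\cB$,
\[
Y(S^t\psi)=\kappa\big(e^{tCAC^{-1}}\gamma_0(\psi)\big)+O(e^{-\beta t}),\qquad t\to\infty .
\]
\item[(iii)] If $Ph(\psi)=Ph(\psi')$ for every choice of $\beta$, then $S^t\psi=S^t\psi'$ for some $t$.
\end{itemize}
\end{thm}

\begin{proof}
Statement (i) follows from $S^tH=HT^t$ and $DH(0)=I$. For large $t$ we have $S^t\psi=H(T^tPh(\psi)+T^tQh(\psi))$, and $T^tQh(\psi)=O(e^{-\beta t})$, which gives (ii). In case (iii), the linear solution through $h(\psi)-h(\psi')$ decays faster than every exponential. By Henry's theorem \cite{henry}, such a solution vanishes after a finite time. Since $T^t$ is injective, $h(\psi)=h(\psi')$, and Theorem \ref{top}(iii) applies.
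\end{proof}

The DDL models of all dimensions are thus restrictions of one analytic map $H$, defined on a neighborhood that does not shrink as $d$ grows. The components of $Ph$ span finite-dimensional Koopman-invariant spaces of analytic functions on $\cB$. By (iii), these functions together determine the eventual trajectory.

\section{Examples}

\subsection{Wright's equation}

In logarithmic variables, Wright's equation reads
\begin{equation}\label{wright}
\dot x(t)=-\alpha\big(e^{x(t-1)}-1\big),\qquad 0<\alpha<\pi/2 .
\end{equation}
Here $B=-\alpha$, and (A1)--(A3) hold. The origin attracts every solution, as conjectured by Wright \cite{wright} and proved by van den Berg and Jaquette \cite{BJ}. By Theorem \ref{top}(iv), the semiflow of \eqref{wright} on all of $X$ is conjugate to that of $\dot y(t)=-\alpha y(t-1)$ on an open, forward invariant subset of $X$.

The conjugacy is analytic for all but countably many $\alpha$. Indeed, the roots solve $\lambda e^\lambda=-\alpha$, so they are branches of the Lambert function. If (B1) failed for uncountably many $\alpha$, some relation $\lambda_1+\dots+\lambda_m=\lambda$ would hold identically. Under analytic continuation to $\alpha\to\infty$, every branch is asymptotic to $\ln\alpha$, which forces $m=1$.

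Exceptional values do occur. For $\alpha=\frac12\ln2$, both $-\ln2$ and $-2\ln2$ are roots, and the quadratic part of \eqref{inv} has no solution. Theorem \ref{top} still applies at this value.

\subsection{The Mackey--Glass equation}

The equation
\[
\dot x(t)=-c_1x(t)+\frac{c_2\,x(t-1)}{1+x(t-1)^p},\qquad p>1,
\]
is analytic on the open set of positive histories. Theorem \ref{top} applies to its positive equilibrium whenever that equilibrium is linearly stable and is not the critical point of the feedback. Since the feedback is not monotone, different histories can have the same future. By statement (iii), this is the only information that $h$ loses on the basin.

\subsection{A resonance at infinity}

Let $\mu\in(-1,0)$, $b_1=\mu e^\mu$, $b_2\in(-\pi/2,0)$ and $b_3=b_2e^\mu$. Consider
\[
\dot x_1(t)=b_1x_1(t-1),\quad \dot x_2(t)=b_2x_2(t-1),\quad \dot x_3(t)=b_3x_3(t-1)+x_1(t-1)x_2(t-1).
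\]
The mode $\mu$ of the first equation and a mode $\lambda$ of the second produce the divisor
\[
(\lambda+\mu)e^{\lambda+\mu}-b_3=\mu e^{\lambda+\mu}
\]
in the third. None of these divisors vanishes, but they tend to zero as $|\lambda|\to\infty$. The quadratic part of $k$ would therefore be unbounded, so there is no $C^2$ linearization. A topological one exists by Theorem \ref{top}.

\section{Conclusions}

We have shown that analytic delay equations can be linearized on the whole basin of a stable equilibrium, although their solution operators are compact. The conditions are explicit, generic and necessary. They yield one coordinate system that contains the reduced linear models of all dimensions, which is the foundation that DMD and DDL lacked for delay equations.

Our method relies on analyticity and on the contraction of $T^t$. It does not cover finitely smooth nonlinearities, state-dependent delays, saddle equilibria or periodic orbits. Theorem \ref{nec}(i) also leaves open the possibility that equations with a singular $B$ can be linearized when their nonlinearity has a matching structure, as in second-order mechanical systems.

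\appendix

\section{The homological operator}\label{appA}

In Appendices \ref{appA} and \ref{appB} we assume (A1)--(A3), and we complexify spaces and maps without changing notation. We use the following standard facts \cite[Ch.~7]{HVL}. The semigroup $T^t$ is strongly continuous, and its growth bound is $\max_\Lambda\re\lambda$. Every right half-plane contains finitely many roots. In the splitting $X=E\oplus F$ we have $\|T^t|_F\|\le Ce^{-\beta t}$, whereas no nonzero solution in $E$ is $O(e^{-\beta t})$.

The operator $K=AT^1$ is given by $(K\phi)(\theta)=LT^{1+\theta}\phi$. It is bounded and commutes with $T^t$, and $\frac{d}{dt}T^{t+1}\phi=T^tK\phi$ for $t\ge0$. Hence $T^t$ is norm continuous for $t\ge1$ and norm differentiable for $t>2$.

Let $Z$ be $X$ or $F$, and set $\Lambda_X=\Lambda$ and $\Lambda_F=\{\lambda\in\Lambda:\re\lambda<-\beta\}$. Let $\cM_m(Z)$ be the Banach space of bounded $m$-linear maps $Z^m\to\C^n$. On it we define
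\[
U^tc=c(T^t\cdot,\dots,T^t\cdot),\qquad K^{(m)}c=\sum_{i=1}^m c(T^1\cdot,\dots,K\cdot,\dots,T^1\cdot),
\]
with $K$ in the $i$th slot, and
\begin{equation}\label{Dm}
\Delta_m(\zeta)=e^{\zeta}\big(K^{(m)}+\zeta U^1\big)-B-\int_{(0,1]}e^{\zeta s}\,d\eta(s)\,U^s,\qquad\zeta\in\C .
\end{equation}
Integrals of operators are taken pointwise on their arguments. The family $\Delta_m(\zeta)$ is entire in the operator norm.

\begin{lem}\label{gelfand}
The operator $K$ is invertible on $X$. For $m\ge2$, the operator $\Delta_m(\zeta)$ is invertible on $\cM_m(Z)$ if the matrices
\begin{equation}\label{mats}
\Delta(\lambda_1+\dots+\lambda_m+\zeta),\qquad b\,e^{\lambda_1+\dots+\lambda_{m-1}+\zeta}I-B
\end{equation}
are nonsingular for all $\lambda_i\in\Lambda_Z$ and all eigenvalues $b$ of $B$.
\end{lem}

\begin{proof}
For a semigroup $V^t$ and a finite, compactly supported measure $\mu$ on $[0,\infty)$, write $V(\mu)=\int V^t\,d\mu(t)$.

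\emph{Step 1: a Cayley--Hamilton identity.} The entries $M_{jl}=\delta_{jl}K-B_{jl}-T(\eta_{jl})$ of the matrix $M$ are commuting operators on $X$. Let $e(\phi)=\phi(-1)$, with components $e_l$. The linear solution through $\phi$ is $y(t)=e(T^{t+1}\phi)$, and the linear equation at $t=0$ says that $\sum_le_l\circ M_{jl}=0$ for each $j$. Multiplying by the adjugate of $M$ gives $e\circ\det M=0$. Since $\det M$ commutes with $T^t$ and $\phi(\theta)=e(T^{1+\theta}\phi)$, we obtain
\begin{equation}\label{CH}
\det M=0 .
\end{equation}

\emph{Step 2: characters on a semigroup.} Let $m\ge1$. An operator $R$ on $Z$ acts on scalar $m$-linear forms by composition in the $i$th slot, and we call this action $R_i$. The operators $K_i$, $T(\mu)_i$ and $U(\mu)$ generate a commutative unital Banach algebra. By Gelfand theory, a matrix over this algebra is invertible if no character $\chi$ annihilates its determinant.

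Fix $\chi$, and let $V^t$ be $T^t_i$ or $U^t$. We claim that
\begin{equation}\label{chiint}
\chi(V(\mu))=\int\chi(V^t)\,d\mu(t)\qquad\text{for every finite measure $\mu$ on }(0,1].
\end{equation}
Suppose first that $\chi(V^1)\ne0$. Then $\chi(V^t)=\chi(V^{t+1})/\chi(V^1)$ is continuous and multiplicative, so it is an exponential function of $t$. The integral $V^1V(\mu)=\int V^{1+t}d\mu$ converges in norm. Applying $\chi$ and dividing by $\chi(V^1)$ gives \eqref{chiint}.

Suppose next that $\chi(V^1)=0$. Then $\chi(V^t)=0$ for all $t>0$. The part of $V(\mu)$ coming from $[\delta,1]$ has the factor $V^\delta$, so $\chi$ annihilates it. The remaining part has norm at most $C|\mu|((0,\delta))$, which tends to zero with $\delta$. Thus both sides of \eqref{chiint} vanish.

\emph{Step 3: the Gelfand transform.} Call the slot $i$ \emph{finite} if $\chi(T_i^t)=e^{\lambda_it}$ for some $\lambda_i$, and \emph{infinite} if $\chi(T_i^t)=0$ for $t>0$. In a finite slot, differentiation at some $t>2$ gives $\chi(K_i)=\lambda_ie^{\lambda_i}$. Then \eqref{CH} and \eqref{chiint} give $\det\Delta(\lambda_i)=0$, and the bound $|e^{\lambda_it}|\le\|T^t|_Z\|$ shows that $\lambda_i\in\Lambda_Z$. In an infinite slot, the same two formulas show that $\chi(K_i)$ is an eigenvalue of $B$.

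In both cases $\chi(K_i)\ne0$, by (A2) and (A3). Taking $m=1$ and $Z=X$, we conclude that the adjoint of $K$ is invertible, and hence so is $K$.

Finally, $\chi(K^{(m)})=\sum_i\chi(K_i)\prod_{j\ne i}\chi(T_j^1)$. If all slots are finite, $\chi(\Delta_m(\zeta))$ is the first matrix in \eqref{mats}. If exactly one slot is infinite, it is the second. If two or more slots are infinite, it is $-B$.
\end{proof}

We record three consequences.
\begin{itemize}
\item[(C1)] $T^j=A^{-j}K^j$ is an isomorphism of $X$ onto $D(A^j)$, with inverse $K^{-j}A^j$. In particular, every $T^t$ is injective.
\item[(C2)] For $m\ge2$, $\Delta_m(\zeta)$ is invertible on $\cM_m(X)$ for all but countably many $\zeta$. Under (B1)--(B2), it is invertible at $\zeta=0$.
\item[(C3)] If $\beta$ is large, then $\Delta_m(0)$ is invertible on $\cM_m(F)$ for all $m\ge2$.
\end{itemize}
To see (C3), note that $|\lambda e^\lambda|\le C$ on $\Lambda$. For $\zeta=0$ and $\lambda_i\in\Lambda_F$, the matrices \eqref{mats} therefore differ from $-B$ by at most
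\[
Cme^{-(m-1)\beta}+\int_{(0,1]}e^{-2\beta s}\,d|\eta|(s).
\]
This tends to zero as $\beta\to\infty$, uniformly in $m\ge2$.

\section{Proof of Theorems \ref{top} and \ref{an}}\label{appB}

We fix $\beta$ as in (C3) and write $\phi=\xi+v$, with $\xi\in E$ and $v\in F$. Choose $a>0$ such that $\re\lambda<-2a$ on $\Lambda$, and put $\varepsilon=(1-\nu)a$. On $E$ we use a Euclidean norm for which $\langle A\xi,\xi\rangle\le-2a|\xi|^2$. On $F$ we use the equivalent norm $|v|=\sup_{t\ge0}e^{2at}\|T^tv\|$. For $\tau$ in the sector $\Gamma=\{|\im\tau|<\re\tau+1\}$, we set
\[
\|\phi\|_\tau=|v|+e^{\varepsilon\re\tau}|\xi|,\qquad \Omega_\delta=\{(\phi,\tau):\tau\in\Gamma,\ \|\phi\|_\tau<\delta\}.
\]
For $t\ge0$ we then have
\begin{equation}\label{contract}
\|\phi\|\le C\|\phi\|_\tau,\qquad\|T^t\phi\|_{\tau+t}\le e^{-at}\|\phi\|_\tau,\qquad\|K\phi\|_{\tau+1}\le C\|\phi\|_\tau .
\end{equation}

\subsection{A time-dependent parametrization}

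For a bounded holomorphic function $k\colon\Omega_\delta\to\C^n$, define
\begin{align*}
H_k(\phi,\tau)(\theta)&=k(T^{1+\theta}\phi,\tau+1+\theta),\\
(\cL k)(\phi,\tau)&=D_\phi k(T^1\phi,\tau+1)K\phi+\partial_\tau k(T^1\phi,\tau+1)-LH_k(\phi,\tau).
\end{align*}
The map $H_k\colon\Omega_\delta\to X$ is bounded and its point evaluations are holomorphic, so it is holomorphic. For $e(\phi)=\phi(-1)$ we have $H_e(\phi,\tau)=\phi$ and $\cL e=0$.

\begin{lem}\label{param}
For small $\delta$ there is a bounded holomorphic function $k$ on $\Omega_\delta$, real for real arguments, such that $H=H_k$ has the following properties.
\begin{itemize}
\item[(a)] $H(\phi,\tau)=\phi+O(\|\phi\|_\tau^2)$, uniformly on $\Omega_\delta$.
\item[(b)] $S^tH(\phi,\tau)=H(T^t\phi,\tau+t)$ for real $(\phi,\tau)$ and all $t\ge0$.
\item[(c)] $k(v,\tau)$ is independent of $\tau$ for $v\in F$. Under (B1)--(B2), $k(\phi,\tau)$ is independent of $\tau$ for all $\phi$.
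\end{itemize}
\end{lem}

\begin{proof}
We solve the equation
\begin{equation}\label{main}
\cL k=f\circ H_k .
\end{equation}
It implies that $x(t)=k(T^{t+1}\phi,\tau+t+1)$ solves \eqref{dde} for $t\ge0$. Since $x_t=H_k(T^t\phi,\tau+t)$, this gives (b).

\emph{Step 1: high degrees.} By \eqref{contract}, there are constants $c_0\in(0,\frac12)$ and $q<1$ such that, for complex $|\omega|\le c_0$,
\[
\tau+1+\omega\in\Gamma,\qquad\|T^1\phi+\omega K\phi\|_{\tau+1+\omega}\le q\|\phi\|_\tau .
\]
Suppose that $|\rho(\phi,\tau)|\le\|\phi\|_\tau^m$ on $\Omega_\delta$. Cauchy's estimate in $\omega$, together with \eqref{L} and \eqref{contract}, gives
\begin{equation}\label{high}
|\cL\rho+B\rho|\le\Big(\frac{q^m}{c_0}+\int_{(0,1]}e^{-ams}\,d|\eta|(s)\Big)\|\phi\|_\tau^m .
\end{equation}
The factor in parentheses tends to zero as $m\to\infty$. Fix $N\ge2$ such that it is at most $\frac12\|B^{-1}\|^{-1}$ for $m=N+1$.

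Let $\mathcal R_\delta$ be the Banach space of holomorphic functions $\rho\colon\Omega_\delta\to\C^n$ with finite norm $\sup|\rho|/\|\phi\|_\tau^{N+1}$. By a Neumann series, $\cL$ is invertible on $\mathcal R_\delta$, and $\|\cL^{-1}\|\le2\|B^{-1}\|$ for every $\delta$.

\emph{Step 2: low degrees.} Choose radii $0=\sigma_1<\sigma_2<\dots<\sigma_N<\varepsilon/2$, starting from $\sigma_N$, such that for $2\le m\le N$:
\begin{itemize}
\item $\sigma_m>m\sigma_{m-1}$;
\item $\Delta_m(\zeta)$ is invertible on $\cM_m(X)$ for $|\zeta|=\sigma_m$;
\item $\Delta_m(\zeta)$ is invertible on $\cM_m(F)$ for $|\zeta|\le\sigma_m$, and also on $\cM_m(X)$ if (B1)--(B2) hold.
\end{itemize}
This is possible by (C2) and (C3), because invertibility is an open condition.

Starting from $k_1=e$, we construct entire functions $k_m\colon\C\to\cM_m(X)$ with $\|k_m(\tau)\|\le Ce^{\sigma_m|\tau|}$. We identify $k_m$ with the function $k_m(\tau)(\phi,\dots,\phi)$. The part of \eqref{main} of degree $m$ is $\cL k_m=q_m$, where
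\[
q_m=\sum_{l\ge2}\ \sum_{m_1+\dots+m_l=m}f_l\big(H_{k_{m_1}},\dots,H_{k_{m_l}}\big)
\]
and the $f_l$ are the multilinear Taylor coefficients of $f$. By induction, $q_m$ is an entire $\cM_m(X)$-valued function of $\tau$, of exponential type at most $m\sigma_{m-1}$. Its Borel transform $\hat q_m(\zeta)=\sum_{j\ge0}q_m^{(j)}(0)\zeta^{-j-1}$ therefore converges on $|\zeta|=\sigma_m$, and
\[
q_m(\tau)=\frac1{2\pi i}\oint_{|\zeta|=\sigma_m}e^{\zeta\tau}\hat q_m(\zeta)\,d\zeta .
\]
By \eqref{Dm}, we have $\cL(e^{\zeta\tau}c)=e^{\zeta\tau}\Delta_m(\zeta)c$ for every $c\in\cM_m(X)$. Hence
\begin{equation}\label{contour}
k_m(\tau)=\frac1{2\pi i}\oint_{|\zeta|=\sigma_m}e^{\zeta\tau}\Delta_m(\zeta)^{-1}\hat q_m(\zeta)\,d\zeta
\end{equation}
solves $\cL k_m=q_m$. It has the required growth and is real for real arguments.

Suppose that the restrictions of $k_1,\dots,k_{m-1}$ to $F$ are independent of $\tau$. Since $F$ is invariant, the same holds for $q_m$, so $\hat q_m(\zeta)=q_m/\zeta$ on $F^m$. Cauchy's formula then reduces \eqref{contour} on $F^m$ to $\Delta_m(0)^{-1}q_m$, which is independent of $\tau$. Under (B1)--(B2), the same induction works on all of $X^m$.

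Thus, in the expansion of $k_m(\tau)(\xi+v,\dots,\xi+v)$, every term that depends on $\tau$ contains a factor $\xi$. Since $e^{\sigma_m|\tau|}\le Ce^{\varepsilon\re\tau}$ on $\Gamma$, we obtain
\begin{equation}\label{kmbound}
|k_m(\phi,\tau)|\le C\|\phi\|_\tau^m,\qquad\tau\in\Gamma .
\end{equation}

\emph{Step 3: the remainder.} Let $\bar k=k_1+\dots+k_N$. By \eqref{high} and \eqref{kmbound}, the residual $f\circ H_{\bar k}-\cL\bar k$ is bounded on some $\Omega_{\delta_0}$. Its Taylor expansion in $\phi$ starts at degree $N+1$ or higher. By the Schwarz lemma, its norm in $\mathcal R_\delta$ is at most a constant $C_1$ for all $\delta\le\delta_0$.

For $k=\bar k+\rho$, equation \eqref{main} becomes
\[
\rho=\cL^{-1}\big(f\circ H_{\bar k+\rho}-\cL\bar k\big).
\]
We have $\|H_\rho(\phi,\tau)\|\le\|\rho\|\,\|\phi\|_\tau^{N+1}$, and $f$ has Lipschitz constant $O(\delta)$ on a ball of radius $O(\delta)$. For small $\delta$, the right-hand side is therefore a contraction of the ball of radius $4\|B^{-1}\|C_1$ in $\mathcal R_\delta$. Its fixed point gives (a) and (b). Reality and the properties in (c) define closed subspaces that the iteration preserves, so the fixed point has them too.
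\end{proof}

From (a) and Cauchy's estimate, we also obtain
\begin{equation}\label{deriv}
\|(D_\phi H(\phi,\tau)-I)w\|\le C\|\phi\|_\tau\|w\|_\tau\qquad\text{on }\Omega_{\delta/2}.
\end{equation}

\subsection{The local conjugacy}\label{local}

If $E=\{0\}$, then $H$ is independent of $\tau$ and Section \ref{analytic} applies. We assume that $E\neq\{0\}$, and we work with real arguments.

The map $H_0=H(\cdot,0)$ is an analytic diffeomorphism near the origin. Let $\pi=P\circ H_0^{-1}$. We claim that, for small $\psi$ and $\psi'$,
\begin{equation}\label{fol}
\pi(\psi)=\pi(\psi')\quad\Longleftrightarrow\quad S^t\psi-S^t\psi'=O(e^{-\beta t}).
\end{equation}
Write $\psi=H_0(\phi)$, $\psi'=H_0(\phi')$ and $w(t)=T^t(\phi-\phi')$. By Lemma \ref{param}(b), \eqref{contract} and \eqref{deriv},
\[
\|S^t\psi-S^t\psi'-w(t)\|\le C(\|\phi\|+\|\phi'\|)\,e^{(\varepsilon-a)t}\|w(t)\|\le\tfrac12\|w(t)\| .
\]
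Since $w(t)=O(e^{-\beta t})$ exactly when $P\phi=P\phi'$, the claim follows.

By \eqref{fol}, we have $\pi\circ S^t=\Phi^t\circ\pi$ near the origin, where
\[
\Phi^t(\xi)=\pi\big(S^tH_0(\xi)\big)=\pi\big(H(T^t\xi,t)\big),\qquad\xi\in E .
\]
This semiflow is analytic in $(t,\xi)$, including at $t=0$. It is therefore generated by an analytic vector field $A\xi+O(|\xi|^2)$ on $E$.

For small $r$, both this vector field and $A\xi$ contract $|\xi|$ exponentially in the ball $|\xi|\le r$. Every nonzero $\xi$ in this ball equals $T^{\tau}\xi_0$ for a unique $\tau=\tau(\xi)\ge0$ and a unique $\xi_0$ with $|\xi_0|=r$. The same is true with $\Phi^\tau$ in place of $T^\tau$. Hence $\Xi(T^\tau\xi_0)=\Phi^\tau(\xi_0)$ and $\Xi(0)=0$ define a homeomorphism $\Xi$ of the ball. From $|\xi|\le re^{-2a\tau(\xi)}$ we obtain
\begin{equation}\label{xitilde}
\tilde\xi:=e^{\varepsilon\tau(\xi)}\xi\qquad\text{satisfies}\qquad|\tilde\xi|\le r\,(|\xi|/r)^{(1+\nu)/2}.
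\end{equation}

On the forward invariant set $\cN=\{|\xi|<r,\ |v|<r\}$, define
\[
\cH(\xi+v)=H(\xi+v,\tau(\xi))\quad\text{for }\xi\ne0,\qquad\cH(v)=H(v,0).
\]
By Lemma \ref{param}(c) and \eqref{deriv}, $\|\cH(\xi+v)-\cH(v)\|\le C|\tilde\xi|$. Thus $\cH$ is continuous. Since $\tau(T^t\xi)=\tau(\xi)+t$, we have $S^t\circ\cH=\cH\circ T^t$. Lemma \ref{param}(a) and \eqref{xitilde} give $\cH(\phi)=\phi+O(\|\phi\|^{1+\nu})$.

It remains to invert $\cH$. By \eqref{deriv}, the orbits of $\cH(\xi+v)$ and $\cH(\xi)$ differ by $O(|T^tv|)=O(e^{-\beta t})$. Also, $\cH(\xi)=S^{\tau(\xi)}H_0(\xi_0)$ for $\xi\neq0$. Hence \eqref{fol} gives $\pi(\cH(\xi+v))=\Xi(\xi)$.

The map $J=\pi+Q$ has $DJ(0)=I$, so it is a diffeomorphism near the origin. We have found that
\[
J\big(\cH(\xi+v)\big)=\Xi(\xi)+v+R(\xi,v),
\]
where $R(\xi,v)=Q\cH(\xi+v)-v$ is continuous with values in $F$. By \eqref{deriv}, $R$ is Lipschitz in $v$ with constant $O(r)$. For small $r$, the contraction principle with the parameter $\xi$ shows that $J\circ\cH$ is injective and open. Therefore $\cH$ is a homeomorphism of $\cN$ onto a forward invariant neighborhood $V$ of the origin. We set $h_0=\cH^{-1}$.

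\subsection{Extension to the basin}\label{basin}

Although $\cH$ is only continuous, it preserves smoothness along orbits. This follows from the next lemma, in which $r$ is small compared with $\delta_1$.

\begin{lem}\label{reg}
Let $\Psi(\tilde\xi,v,\tau)$ be bounded and holomorphic on $\{|\tilde\xi|+|v|<\delta_1\}\times\Gamma$, and let $\Psi(0,v,\tau)$ be independent of $\tau$. Let $v(t)$, $t\ge0$, be a $C^j$ curve in $F$ with $|v(t)|\le\delta_1/2$. For $|\xi|<r$, the curve
\[
t\mapsto\Psi\big(e^{\varepsilon t}T^t\tilde\xi,\ v(t),\ \tau(\xi)+t\big),
\]
understood as $\Psi(0,v(t),0)$ when $\xi=0$, is of class $C^j$. In the $C^j$ topology on compact intervals, it depends continuously on $\xi$ and $v(\cdot)$.
\end{lem}

\begin{proof}
Only continuity at $\xi=0$ needs an argument. By Cauchy's estimates, $\Psi(\tilde\xi,v,\tau)-\Psi(0,v,\tau)$ and its derivatives in $v$ and $\tau$ are $O(|\tilde\xi|)$, uniformly for $\tau\ge0$. Derivatives that involve $\tilde\xi$ are bounded. In the chain rule, they are multiplied by time derivatives of $e^{\varepsilon t}T^t\tilde\xi$, which are $O(|\tilde\xi|)$. Finally, $\tilde\xi\to0$ as $\xi\to0$, by \eqref{xitilde}.
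\end{proof}

By Lemma \ref{param}(a), $QH(e^{-\varepsilon\tau}\tilde\xi+v,\tau)=v+O((|\tilde\xi|+|v|)^2)$, uniformly in $\tau\in\Gamma$. We can therefore solve the equation $QH(e^{-\varepsilon\tau}\tilde\xi+v,\tau)=w$ in the form $v=\Theta(\tilde\xi,w,\tau)$. By Lemma \ref{param}(c), $\Theta$ satisfies the hypotheses of Lemma \ref{reg} for some $\delta_1$ that does not depend on $r$. We shrink $r$ accordingly.

The basin $\cB$ is open, since it contains $V$. Let $\psi\in\cB$, and choose an integer $j$ with $S^j\psi\in V$. Repeated differentiation of \eqref{dde} shows that the solution through $\psi$ is $C^j$ on $[j-1,\infty)$. It also shows that the solution depends analytically on $\psi$ in the $C^j$ norm on compact subintervals. Thus $t\mapsto S^{j+t}\psi$ is a $C^j$ curve for $t\ge0$.

Write $h_0(S^j\psi)=\xi+v$. Then
\[
T^tv=\Theta\big(e^{\varepsilon t}T^t\tilde\xi,\ QS^{j+t}\psi,\ \tau(\xi)+t\big).
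\]
By Lemma \ref{reg}, the orbit of $v$ is $C^j$ up to $t=0$. Hence $h_0(S^j\psi)\in D(A^j)$, and $A^jh_0(S^j\psi)$ is continuous in $\psi$. By (C1), the formula
\begin{equation}\label{global}
h(\psi)=K^{-j}A^jh_0(S^j\psi)
\end{equation}
defines a continuous map that satisfies $T^jh(\psi)=h_0(S^j\psi)$.

Since $T^j$ is injective, this identity shows that $h(\psi)$ is independent of $j$, that $h=h_0$ on $V$, and that \eqref{conj} holds. It also shows that $h(\psi)=h(\psi')$ exactly when $S^j\psi=S^j\psi'$ for large $j$. This proves statements (i)--(iii) of Theorem \ref{top}.

\subsection{Invertibility on the basin}\label{invert}

Under the assumptions of statement (iv), the map $(u,w)\mapsto(u,g(u,w))$ is an analytic diffeomorphism onto an open set $\mathcal O$. Equation \eqref{discrete} is therefore equivalent to
\begin{equation}\label{back}
x(t-1)=g^-\big(u(t),\dot x(t)\big)
\end{equation}
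for an analytic function $g^-$ on $\mathcal O$. Applied in steps of length $1+\min_i\theta_i$, formula \eqref{back} determines the past of a solution from its future. Solutions cannot merge, so $h$ is injective.

If a solution is $C^i$ on $[i-1,\infty)$, then \eqref{back} extends it to a $C^{i-1}$ solution on $[i-2,\infty)$, as long as the arguments of $g^-$ stay in $\mathcal O$. This extension depends analytically on the original solution, in the corresponding norms on compact intervals.

Now let $\phi_0=h(\psi_0)$, and choose $j$ with $S^j\psi_0\in V$. For $\phi$ near $\phi_0$, consider the solution $x$ with $x_j=\cH(T^j\phi)$. It is given by
\[
x(j-1+t)=k\big(T^tT^j\phi,\ \tau(PT^j\phi)+t\big),\qquad t\ge0,
\]
with any value of $\tau$ if $PT^j\phi=0$. By (C1), the curve $T^tT^j\phi$ is $C^j$ and depends continuously on $\phi$. Lemma \ref{reg}, applied to $k(e^{-\varepsilon\tau}\tilde\xi+v,\tau)$, shows that $x$ is $C^j$ on $[j-1,\infty)$ and continuous in $\phi$.

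For $\phi=\phi_0$, the $j$ backward extensions of $x$ reproduce the solution through $\psi_0$. They are therefore defined for all nearby $\phi$, and they yield a history $\psi=x_0\in\cB$ that is continuous in $\phi$. Since $S^j\psi=\cH(T^j\phi)$, we have $h(\psi)=\phi$. Thus $h(\cB)$ is open and $h^{-1}$ is continuous.

If the maps $g(u,\cdot)$ are surjective, then $\mathcal O$ is the whole space. The construction then applies to every $\phi\in X$, because $T^j\phi\in\cN$ for large $j$. This completes the proof of Theorem \ref{top}.

\subsection{The analytic case}\label{analytic}

Under (B1)--(B2), the map $H$ of Lemma \ref{param} is independent of $\tau$. It is then itself an analytic local conjugacy with $DH(0)=I$, and we take $h_0=H^{-1}$. Sections \ref{basin} and \ref{invert} apply with the ordinary chain rule in place of Lemma \ref{reg}. All maps constructed there are now analytic.

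For uniqueness, let $h'$ be another analytic solution of \eqref{conj} with $h'(0)=0$ and $Dh'(0)=I$. Let $H'$ be its local inverse, and put $k'=e\circ H'$. Then
\[
H'(\phi)(\theta)=e\big(S^{1+\theta}H'(\phi)\big)=k'(T^{1+\theta}\phi),
\]
so $k'$ solves \eqref{inv}. Its symmetric Taylor coefficients satisfy $\Delta_m(0)k'_m=q_m$, where $q_m$ is determined by the lower degrees. By (C2), they agree with those of $k$. Hence $h'=h$ near the origin, and then on all of $\cB$ by \eqref{conj} and (C1). This proves Theorem \ref{an}.

\section{Proof of Theorem \ref{nec}}\label{appC}

\emph{Statement (i).} Choose a vector $c$ with $Bc=0$ and a linear functional $\ell$ on $\R^n$ with $\ell(c)=1$. The matrix $M=I+c\ell$ is invertible. We take
\[
f(\phi)=\ell(\phi(-1))\,\phi(-1)
\]
and suppose that a local conjugacy exists.

We first construct small solutions that merge. For small $\epsilon>0$, let $z(t)=(\epsilon-1-t)_+\,c$ for $t\ge-1$. For $0\le t<\epsilon$ we have $Lz_t=(\epsilon-t)w(t)$, where
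\[
w(t)=\int_{(0,1]}\Big(1-\frac{s}{\epsilon-t}\Big)_+d\eta(s)\,c,\qquad|w(t)|\le|c|\,|\eta|\big((0,\epsilon-t)\big).
\]
Define $\psi(t-1)=-M^{-1}\big(w(t)+(\epsilon-t)c\big)$ for $0\le t<\epsilon$, and $\psi=0$ on the rest of $[-1,0]$. Then $\psi$ is continuous, and $\|\psi\|\to0$ as $\epsilon\to0$. If $x$ is the solution through $\psi$, then for $0\le t<\epsilon$,
\[
G(x_t+z_t)-G(x_t)=(\epsilon-t)\big[w(t)+M\psi(t-1)+(\epsilon-t)c\big]=0 .
\]
Since $z(t)=0$ for $t\ge0$, the function $x+z$ is also a solution, and it merges with $x$ at time $\epsilon$. By the conjugacy, $T^\epsilon$ is not injective. By the semigroup property, no $T^t$ with $t>0$ is injective.

It follows by linearity that no point is isolated in its fiber under $T^t$. By the conjugacy, the same is true under $S^t$ for all points near the origin. We show that this is false.

Take the constant history $\psi=\sigma c$, with $\sigma\neq0$ small and $B+\sigma M$ invertible. Let $t_0\in(0,1)$, and suppose that $S^{t_0}\psi'=S^{t_0}\psi$. The difference $z$ of the two solutions vanishes on $[t_0-1,\infty)$. For $0\le t\le t_0$, the equation gives
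\[
0=(B+\sigma M)z(t-1)+O\big(|z(t-1)|^2\big)+\int_{(0,t_0)}d\eta(s)\,z(t+s-1).
\]
Fix $t_0$ so small that $|\eta|((0,t_0))\,\|(B+\sigma M)^{-1}\|<\frac12$. Then $z=0$ whenever $\|\psi'-\psi\|$ is small enough. Thus $\psi$ is isolated in its fiber, which is a contradiction.

\medskip
\emph{Statement (ii).} Suppose that a $C^m$ local conjugacy $H$ exists for every homogeneous polynomial $f$ of degree $m$ in $x(t-1)$. Since $DH(0)$ commutes with $T^t$, we may assume that $DH(0)=I$. As in Section \ref{analytic}, $k=e\circ H$ solves \eqref{inv}, and the terms of degree $m$ give $\Delta_m(0)k_m=f$ as symmetric forms. By linearity, this equation is then also solvable for complex $f$.

Let $\phi_1,\dots,\phi_m$ be eigenfunctions of $A$ of unit norm, with eigenvalues $\lambda_1,\dots,\lambda_m$. By (A2), each $\phi_i(-1)$ is a unit vector. Take $f(\phi)=\ell(\phi(-1))^m\,c$, with a linear functional $\ell$ on $\C^n$ and $c\in\C^n$. Evaluation on the eigenfunctions gives
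\begin{equation}\label{eval}
\Delta(\lambda_1+\dots+\lambda_m)\,k_m(\phi_1,\dots,\phi_m)=c\prod_{i=1}^m\ell(\phi_i(-1)).
\end{equation}
We can choose $\ell$ so that the product is nonzero. As $c$ is arbitrary, the matrix $\Delta(\lambda_1+\dots+\lambda_m)$ is nonsingular. This is (B1).

Now let $b$ be an eigenvalue of $B$. The equation $z e^z=b$ has solutions $z_l$ with $\re z_l\to-\infty$. By \eqref{char}, $\Delta(z_l+\omega)\to be^\omega I-B$, locally uniformly in $\omega$. By Hurwitz's theorem, there are roots $\lambda^{(l)}=z_l+o(1)$, and these satisfy $\lambda^{(l)}e^{\lambda^{(l)}}\to b$.

Fix $\lambda_1,\dots,\lambda_{m-1}$ and use $\lambda_m=\lambda^{(l)}$ in \eqref{eval}. Along a subsequence, the unit vectors $\phi_m(-1)$ converge, so a single $\ell$ keeps the product bounded away from zero. Let $c$ run through a basis of $\C^n$. The corresponding forms $k_m$ are bounded, so the inverses of $\Delta(\lambda_1+\dots+\lambda_{m-1}+\lambda^{(l)})$ are uniformly bounded. These matrices converge to $b\,e^{\lambda_1+\dots+\lambda_{m-1}}I-B$, which is therefore nonsingular. This is (B2), and the proof is complete.

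\begin{thebibliography}{99}\small
\bibitem{AG} B. Aulbach and B. M. Garay. Partial linearization for noninvertible mappings. \emph{Z. Angew. Math. Phys.} 45 (1994), 505--542.
\bibitem{BL} P. W. Bates and K. Lu. A Hartman--Grobman theorem for the Cahn--Hilliard and phase-field equations. \emph{J. Dynam. Differential Equations} 6 (1994), 101--145.
\bibitem{BJ} J. B. van den Berg and J. Jaquette. A proof of Wright's conjecture. \emph{J. Differential Equations} 264 (2018), 7412--7462.
\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave. The parameterization method for invariant manifolds I. \emph{Indiana Univ. Math. J.} 52 (2003), 283--328.
\bibitem{FM} T. Faria and L. T. Magalh\~aes. Normal forms for retarded functional differential equations with parameters and applications to Hopf bifurcation. \emph{J. Differential Equations} 122 (1995), 181--200.
\bibitem{farkas} G. Farkas. A Hartman--Grobman result for retarded functional differential equations with an application to the numerics around hyperbolic equilibria. \emph{Z. Angew. Math. Phys.} 52 (2001), 421--432.
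\bibitem{FHS} C. Foias, L. Hoang and J.-C. Saut. Navier and Stokes meet Poincar\'e and Dulac. arXiv:1711.07184.
\bibitem{GM} C. M. Groothedde and J. D. Mireles James. Parameterization method for unstable manifolds of delay differential equations. \emph{J. Comput. Dyn.} 4 (2017), 21--70.
\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.
\bibitem{HK} G. Haller and B. Kasz\'as. Data-driven linearization of dynamical systems. arXiv:2407.08177.
\bibitem{hartman} P. Hartman. On local homeomorphisms of Euclidean spaces. \emph{Bol. Soc. Mat. Mexicana} 5 (1960), 220--241.
\bibitem{henry} D. Henry. Small solutions of linear autonomous functional differential equations. \emph{J. Differential Equations} 8 (1970), 494--501.
\bibitem{KL} F. Kogelbauer and R. de la Llave. Existence and regularity of stable resonant spectral submanifolds and linearization maps. arXiv:2609.18236.
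\bibitem{KR} M. D. Kvalheim and S. Revzen. Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits. \emph{Physica D} 425 (2021), 132959.
\bibitem{lan} Y. Lan and I. Mezi\'c. Linearization in the large of nonlinear systems and Koopman operator spectrum. \emph{Physica D} 242 (2013), 42--53.
\bibitem{LLS} R. Liu, K. Lu and L. Shi. A Hartman--Grobman theorem for the Navier--Stokes equation on $\mathbb T^3$. arXiv:2610.08058.
\bibitem{lu} K. Lu. A Hartman--Grobman theorem for scalar reaction-diffusion equations. \emph{J. Differential Equations} 93 (1991), 364--394.
\bibitem{newhouse} S. E. Newhouse. On a differentiable linearization theorem of Philip Hartman. arXiv:1510.03779.
\bibitem{pugh} C. C. Pugh. On a theorem of P. Hartman. \emph{Amer. J. Math.} 91 (1969), 363--367.
\bibitem{schmid} P. J. Schmid. Dynamic mode decomposition of numerical and experimental data. \emph{J. Fluid Mech.} 656 (2010), 5--28.
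\bibitem{Nsternberg} N. Sternberg. A Hartman--Grobman theorem for a class of retarded functional differential equations. \emph{J. Math. Anal. Appl.} 176 (1993), 156--165.
\bibitem{Ssternberg} S. Sternberg. Local contractions and a theorem of Poincar\'e. \emph{Amer. J. Math.} 79 (1957), 809--824.
\bibitem{szaksz} B. Szaksz, G. Orosz and G. Stepan. Spectral submanifolds in time delay systems. \emph{Nonlinear Dyn.} 113 (2025).
\bibitem{wright} E. M. Wright. A non-linear difference-differential equation. \emph{J. Reine Angew. Math.} 194 (1955), 66--87.
\end{thebibliography}

\end{document}
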